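\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Sweep}{\mathit{Sweep}}
\SetKwInOut{Input}{Input}
\SetKwInOut{Output}{Output}

\title{Streaming Edit Distance Without Suffix Trees\\ and Without Computing Periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chakraborty, Goldenberg and Kouck\'y (2016) showed that if two strings of length $n$ are at edit distance at most $k$, then their distance can be found deterministically in one pass, in time $O(n+k^3)$ and space $O(k)$, over any alphabet.

We give a simpler algorithm and proof. We run the textbook dynamic program and skip every row that equals the previous one. Such rows are recognized by a single rule, which follows from a chain of four equalities between symbols. No string data structure, period, greatest common divisor or periodicity theorem is used. The algorithm compares symbols only for equality, and does so $2n+O(k^3)$ times.
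\end{abstract}

\section{Introduction}

The \emph{edit distance} $\Delta(x,y)$ of two strings~\cite{Lev66} is the length of a shortest sequence of insertions, deletions and substitutions of symbols that turns $x$ into $y$. Such a shortest sequence is an \emph{optimal alignment}. We consider two strings of length $n$ that are read from left to right, side by side, together with a bound $k\ge1$ on the distances of interest. Space is counted in words, each holding a symbol, a position or a pointer.

The classical $O(n+k^2)$-time algorithms for this task index the input with a suffix tree, at a cost that depends on the alphabet. Chakraborty, Goldenberg and Kouck\'y~\cite[Theorem~1.1]{CGK16b} showed that no index is needed if one accepts $k^3$ in place of $k^2$. Their algorithm does very little work per input symbol, whatever the alphabet. The purpose of this paper is to give a short proof of their theorem, which we state with an explicit count of comparisons.

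\begin{theorem}\label{thm:main}
Given $x,y\in\Sigma^n$ and $k\ge1$, a deterministic algorithm with one-way access to $x$ and $y$ outputs $\Delta(x,y)$ if it is at most $k$, and $\infty$ otherwise. It takes time $O(\min\{n+k^3,\,kn\})$ and space $O(k)$, with constants independent of $\Sigma$. It inspects symbols only through equality tests, of which it makes at most $2n+(6k+1)(k+1)^2$. If $\Delta(x,y)\le k$, it can also output an optimal alignment within the same time bound, using $O(k^2)$ additional space.
\end{theorem}

The constant in front of $n$ is small, as in~\cite{CGK16b}: all but $O(k^3)$ iterations of the main loop read one symbol of each string and compare at most two pairs of symbols. The only outside result used in the proof is the textbook recurrence for edit distance.

\subsection{Previous work}

That recurrence, due to Wagner and Fischer~\cite{WF74}, gives time $O(n^2)$. Ukkonen~\cite{Ukk85} reduced the time to $O(kn)$. He observed that only $2k+1$ diagonals of the matrix matter and that the values along a diagonal never decrease, so that only $O(k^2)$ changes of value are relevant. With a suffix tree each change can be located in constant time~\cite{Mye86,LV88,LMS98}. A streaming algorithm with polynomial dependence on $k$ appeared in~\cite{CGK16a}. Belazzougui and Zhang~\cite{BZ16} and, independently, Chakraborty et al.~\cite[Theorem~1.2]{CGK16b} then made the suffix tree approach work in one pass and space $O(k)$. See Table~\ref{tab:previous}.

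\begin{table}[ht]
\centering
\caption{Algorithms for edit distance at most $k$. Bounds marked $*$ need an assumption on the alphabet, for example that its size is constant.}
\label{tab:previous}
\smallskip
\begin{tabular}{|l|l|l|l|}
\hline
Reference & Time & Space & Tools beyond dynamic programming\\ \hline
\cite{Ukk85} & $O(kn)$ & $O(k)$ & none\\ \hline
\cite{Mye86,LV88,LMS98} & $O(n+k^2)^*$ & $O(n)$ & suffix tree, lowest common ancestors\\ \hline
\cite{BZ16,CGK16b} & $O(n+k^2)^*$ & $O(k)$ & the same, block by block\\ \hline
\cite{CGK16b} & $O(n+k^3)$ & $O(k)$ & periodicity lemma, gcd maintenance\\ \hline
This paper & $O(n+k^3)$ & $O(k)$ & Lemma~\ref{lem:three}\\ \hline
\end{tabular}
\end{table}

The closest work is the original proof of Theorem~\ref{thm:main}. It reorders the computation of~\cite{LMS98} by rows, using lists of pending diagonals with counters and back pointers. A diagonal that has matched for more than $4k$ rows moves to a separate list. The algorithm maintains the greatest common divisor of the differences within that list, proves it to be a period of the input by the periodicity lemma, and distinguishes the ways in which the period can break. We owe to~\cite{CGK16b} the row order and the central insight that diagonals which match together for a long time need not all be checked.

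Related arguments occur in sublinear-time approximation. Goldenberg, Krauthgamer and Saha~\cite{GKS19} keep one cost per diagonal, scan only certain active diagonals, and switch to checking a period when these stop changing. Our active diagonals are a variant of their undominated vertices. Kociumaka and Saha~\cite{KS20} treat a whole range of shifts at once, using linear-time pattern matching and the fact that closely spaced occurrences of a pattern form an arithmetic progression~\cite{BG95}.

\subsection{Our technique}

We store one row of the matrix, indexed by diagonals. The next row differs from it exactly when a diagonal holding a local minimum meets a mismatch. This happens only $O(k^2)$ times, so each time we can afford to recompute everything in $O(k)$ steps. The whole difficulty is to notice when it happens.

Let $d_1<\dots<d_m$ be the diagonals holding local minima. Our rule is:
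\begin{quote}
\emph{Keep checking $d_1$ and $d_m$. Check each other $d_j$ for only $d_{j+1}-d_{j-1}$ rows.}
\end{quote}
The rule is safe because after that many rows without a mismatch, $d_j$ sees the same symbol of $y$ as $d_{j-1}$. It is cheap because the numbers $d_{j+1}-d_{j-1}$ telescope to at most $4k$.

The safety argument (Lemma~\ref{lem:three}) applies two shifts in both orders. This is a familiar device from the combinatorics of periods around the theorem of Fine and Wilf~\cite{FW65}, and we do not claim it as new. Our contribution is the rule, which applies it to \emph{neighboring} local minima. As a result, no period has to be found, and nothing but the row itself has to be carried over from one change to the next.

\section{Preliminaries}

\paragraph{Notations.}
We write $x_{1,\dots,i}$ for the prefix of $x$ of length $i$. For $j\le0$ and for $j>n$ we set $y_j=\#$, where $\#\notin\Sigma$. Diagonal $d$ \emph{matches} in row $i$ if $x_i=y_{i+d}$, and \emph{mismatches} otherwise. We let $\delta_i(d)$ be $0$ in the first case and $1$ in the second.

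\paragraph{Dynamic programming for edit distance.}
For $0\le i\le n$ and $|d|\le k+1$, the value of the \emph{cell} $(i,d)$ is
\[
V_i(d)=\begin{cases}
\min\{k+1,\ \Delta(x_{1,\dots,i},\,y_{1,\dots,i+d})\} & \text{if } i+d\ge0,\\
|d| & \text{if } i+d\le0.
\end{cases}
\]
The two cases agree when $i+d=0$. Our goal is to compute $V_n(0)$. Edit distance is at least the difference of the lengths, and appending a symbol to one string changes it by at most one. Hence
\begin{equation}\label{eq:basic}
V_0(d)=|d|,\qquad V_i(\pm(k+1))=k+1,\qquad |V_i(d)-V_i(d+1)|\le1 .
\end{equation}
For $1\le i\le n$ and $|d|\le k$ we have
\begin{equation}\label{eq:rec}
V_i(d)=\min\{k+1,\ V_{i-1}(d)+\delta_i(d),\ V_{i-1}(d+1)+1,\ V_i(d-1)+1\}.
\end{equation}
For $i+d\ge1$ this is the recurrence of~\cite{WF74}, truncated at $k+1$. For $i+d\le0$ the third term equals $|d|$ and no term is smaller.

\section{Towards a Fast Algorithm: Updating One Row in Place}

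Let $v$ be an array indexed by $-k-1,\dots,k+1$. A diagonal $d$ with $|d|\le k$ is \emph{active} in $v$ if
\[
v[d]\le\min\{k,\ v[d-1],\ v[d+1]\}.
\]
The following procedure evaluates~\eqref{eq:rec} in place. Each test in it refers to the current contents of $v$.
\begin{quote}
$\Sweep(i)$: for $d=-k,\dots,k$ in this order, if $d$ is active in $v$ and $x_i\ne y_{i+d}$, increase $v[d]$ by one.
\end{quote}

\begin{lemma}\label{lem:sweep}
$\Sweep(i)$ turns $V_{i-1}$ into $V_i$.
\end{lemma}

\begin{proof}
The entries at $\pm(k+1)$ are correct by~\eqref{eq:basic}. For the others we use induction on $d$. When $d$ is reached, we have
\[
v[d-1]=V_i(d-1),\qquad v[d]=V_{i-1}(d)=:h,\qquad v[d+1]=V_{i-1}(d+1).
\]
So~\eqref{eq:rec} reads $V_i(d)=\min\{k+1,\ h+\delta_i(d),\ v[d+1]+1,\ v[d-1]+1\}$. Both $v[d\pm1]$ were at least $h-1$ before the sweep, by~\eqref{eq:basic}, and entries only grow. Thus all four terms are at least $h$, and the second is at most $h+1$. All four exceed $h$ exactly when $\delta_i(d)=1$ and $d$ is active.
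\end{proof}

\begin{corollary}\label{cor:change}
We have $V_i\ne V_{i-1}$ if and only if some diagonal active in $V_{i-1}$ mismatches in row $i$. There are at most $(k+1)^2$ such rows.
\end{corollary}

\begin{proof}
Until its first increment, the sweep works on the unchanged array $V_{i-1}$. This gives the equivalence. Entry $d$ starts at $|d|$ and never exceeds $k+1$, so all $n$ sweeps together make at most $\sum_{|d|\le k}(k+1-|d|)=(k+1)^2$ increments.
\end{proof}

Sweeping every row is the usual $O(kn)$-time algorithm. We now omit the sweeps that do nothing.

\section{Computing Edit Distance by Skipping Unchanged Rows}

Besides $v$, the algorithm keeps a \emph{watch list} $W$. A pair $(d,t)\in W$ means that the active diagonal $d$ is to be checked up to and including row $t$, its \emph{deadline}.

\medskip
\begin{algorithm}[H]
\DontPrintSemicolon
\Input{$x,y\in\Sigma^n$ and an integer $k\ge1$.}
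\Output{$\Delta(x,y)$ if it is at most $k$, and $\infty$ otherwise.}
Set $v[d]=|d|$ for all $|d|\le k+1$, and $W=\{(0,\infty)\}$.\;
\For{$i=1,\dots,n$}{
  \eIf{$x_i\ne y_{i+d}$ for some $(d,t)\in W$}{
    Run $\Sweep(i)$.\;
    Let $d_1<\dots<d_m$ be the diagonals now active in $v$, and let $d_0=-\infty$, $d_{m+1}=\infty$.\;
    Set $W=\{(d_j,\ i+d_{j+1}-d_{j-1}) : 1\le j\le m\}$.\;
  }{
    Remove from $W$ the pairs with deadline $i$.\;
  }
}
Output $v[0]$ if $v[0]\le k$, and $\infty$ otherwise.\;
\caption{Edit distance with a watch list}\label{alg:main}
\end{algorithm}
\medskip

Only diagonal $0$ is active in $V_0$, so the initial list is built by the same rule as all later ones. If no diagonal is active, $W$ is empty.

\paragraph{Correctness of Algorithm~\ref{alg:main}.}
We need one fact about strings.

\begin{lemma}\label{lem:three}
Let $a<d<b$ be diagonals and let $p=b-a$. If all three match in rows $i-p,\dots,i-1$, then $y_{i+a}=y_{i+d}$.
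\end{lemma}

\begin{proof}
Let $q=b-d$, so that $1\le q<p$ and $i-p+d=i-q+a$. Then
\[
y_{i+a}\;=\;x_{i-p}\;=\;y_{i-p+d}\;=\;x_{i-q}\;=\;y_{i+d}.
\]
The first two equalities are the matches of $b$ and $d$ in row $i-p$. The last two are the matches of $a$ and $b$ in row $i-q$.
\end{proof}

\begin{lemma}\label{lem:correct}
After iteration $i$ of Algorithm~\ref{alg:main} we have $v=V_i$.
\end{lemma}

\begin{proof}
We use induction on $i$, starting from $v=V_0$. If iteration $i$ sweeps, Lemma~\ref{lem:sweep} applies. Suppose that it does not. Let $r<i$ be the last iteration that swept, or $r=0$ if there was none. By induction $v=V_r=\dots=V_{i-1}$. Let $d_1<\dots<d_m$ be the diagonals active in this array. By Corollary~\ref{cor:change} they all match in rows $r+1,\dots,i-1$, and it suffices to show that they also match in row $i$.

Suppose not, and let $d_j$ be the leftmost one that mismatches in row $i$. Since there was no sweep, $d_j$ is no longer on the watch list. So its deadline has passed, that is, $r+p<i$ for $p=d_{j+1}-d_{j-1}$. In particular $p$ is finite, so $1<j<m$, and the rows $i-p,\dots,i-1$ are among $r+1,\dots,i-1$. Lemma~\ref{lem:three}, applied to $d_{j-1}<d_j<d_{j+1}$, gives $y_{i+d_j}=y_{i+d_{j-1}}$. The latter symbol equals $x_i$ by the choice of $j$. Hence $d_j$ matches in row $i$, a contradiction.
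\end{proof}

Taking $i=n$ shows that the output is correct.

\subsection{Complexity analysis}

The algorithm sweeps row $i$ only when a diagonal active in $V_{i-1}$ mismatches there. By Corollary~\ref{cor:change} there are at most $(k+1)^2$ sweeps. Each of them, together with the rebuilding of $W$, takes $O(k)$ time and at most $2k+1$ symbol comparisons.

Apart from this, an iteration spends constant time, plus constant time and at most one symbol comparison per pair in $W$. At most two pairs have deadline $\infty$ at any time, and such pairs account for at most $2n$ comparisons. The pairs with finite deadlines created in one rebuilding are examined at most
\[
\sum_{1<j<m}(d_{j+1}-d_{j-1})\;\le\;2(d_m-d_1)\;\le\;4k
\]
times in total. Altogether there are at most $2n+(6k+1)(k+1)^2$ comparisons, and the time is $O(n+k^3)$. Since $|W|\le2k+1$, no iteration takes more than $O(k)$ time, so the time is also $O(kn)$.

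Iteration $i$ looks only at $x_i$ and $y_{i-k},\dots,y_{i+k}$. We keep the latter symbols in a cyclic buffer, so each string is read once, from left to right. The buffer, $v$ and $W$ occupy $O(k)$ words. This proves Theorem~\ref{thm:main} except for its last sentence.

\subsection{Computing an optimal alignment}

We attach to each active diagonal a list of edit operations. The lists include the symbols to be written, so the input is never read again.

A \emph{script} for a cell $(i,d)$ with $i+d\ge0$ is a sequence of edit operations that turns $x_{1,\dots,i}$ into $y_{1,\dots,i+d}$. Let $Q$ be a script for $(i-1,d)$. If $x_i=y_{i+d}$, it is also a script for $(i,d)$. In any case, appending to $Q$ one operation at position $i+d$ gives a script
\begin{equation}\label{eq:scripts}
\begin{array}{ll}
\text{for }(i,d-1), & \text{by deleting } x_i;\\
\text{for }(i,d), & \text{by replacing } x_i \text{ with } y_{i+d};\\
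\text{for }(i-1,d+1), & \text{by inserting } y_{i+d}.
\end{array}
\end{equation}
We keep an array $P$ of scripts, with $P[0]$ initially empty, and add one instruction to $\Sweep(i)$. Right after increasing $v[d]$ from $h$ to $h+1$, let $Q=P[d]$. For each $d'\in\{d-1,d,d+1\}$ with $v[d']=h+1$, set $P[d']$ to the extension of $Q$ listed in~\eqref{eq:scripts} for diagonal $d'$. Scripts are stored in the usual way, as backward-linked lists with shared prefixes. Each increment then costs constant time and at most three new nodes, for at most $3(k+1)^2$ nodes in all.

\begin{lemma}\label{lem:script}
At the end of the algorithm, for every active $d$, the list $P[d]$ is a script of length $v[d]$ for $(n,d)$.
\end{lemma}

\begin{proof}
An omitted sweep would have changed neither $v$ nor $P$, so we may assume that all rows are swept. The \emph{current cell} of $d$ is $(i,d)$, where $i$ is the last row whose sweep has handled $d$, or $i=0$ if there is none. We show that at all times, for every active $d$, the list $P[d]$ is a script of length $v[d]$ for the current cell of $d$. This holds initially.

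Consider the step of $\Sweep(i)$ that handles $d$. If $d$ is inactive, there is nothing to check. If $d$ is active and matches, $P[d]$ is also a script for its new cell. Otherwise $v[d]$ grows from $h$ to $h+1$. After this step the current cells of $d-1$, $d$ and $d+1$ are those in~\eqref{eq:scripts}, so the new scripts, including $P[d]$, are as required. Finally, a diagonal other than $d$ can become active in this step only if it is a neighbor of $d$ with value $h+1$, and then it has just received a new script.
\end{proof}

Now suppose that $v[0]\le k$ at the end. Start at diagonal $0$ and keep moving to a neighbor of smaller value while there is one. By~\eqref{eq:basic} each move lowers the value by exactly one. The walk cannot turn back, so it stops at an active diagonal $d$ with $v[d]+|d|=v[0]$. The script $P[d]$ turns $x$ into $y_{1,\dots,n+d}$. Another $|d|$ insertions or deletions at the right end produce $y$, and any symbols needed for them are still in the buffer. We obtain a sequence of $v[0]=\Delta(x,y)$ operations that turns $x$ into $y$, in $O(k)$ further time. (It does not involve $\#$, since a shortest sequence never writes a symbol that it later removes or overwrites.) This completes the proof of Theorem~\ref{thm:main}.

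\section{Discussion and further improvements}

Algorithm~\ref{alg:main} does not need to know $n$ in advance, and after row $i$ it holds the entire truncated row $V_i$. The assumption of equal lengths is only a convenience. If $y$ has length $n'$ with $|n'-n|\le k$, we pad it after position $n'$ and read the answer from $v[n'-n]$.

The term $k^3$ arises because we pay $O(k)$ for each of the $O(k^2)$ changes, however local the change is. Updating $v$ and $W$ only near a change is a natural route towards the bound $n+O(k^2)$ discussed in~\cite{CGK16b}. The argument given here does not yield that bound.

\end{document}
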